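# A short proof that capacity regions are first-order definable from independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheuk Ting Li proved that the feasibility of a general joint source-channel Markov network can be expressed by one first-order formula whose only relation is probabilistic independence. His proof interprets arithmetic and then Gödel-encodes random sequences. We give a short, self-contained proof that uses neither. The whole coding scheme is described by one step, taken at a random time, together with a stationarity condition. The resulting formula also lowers Li's bound in the linear entropy hierarchy from $\Pi^H_{17}$ to $\Pi^H_2$.

## 1. The theorem

### Setting

All random variables are discrete and are defined on $[0,1]$ with Lebesgue measure. Null sets are ignored. A *formula* is built from the independence relation $X\perp Y$ using logical connectives and quantifiers over random variables. To *relabel* a variable is to apply an injection to its values. Relabelling does not change the truth of any formula, so we may use any countable sets as ranges. Bold letters denote tuples, such as $\mathbf X=(X_1,\dots,X_k)$, and superscripts denote time.

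A *network* with $k$ terminals [1, §VII] consists of the following data, all on finite or countably infinite alphabets:

- a joint law $\pi$ of sources $\mathbf W$ and targets $\mathbf Z$;
- a channel $\kappa(\mathbf y,s_+\mid \mathbf x,s)$, with inputs $\mathbf x\in\mathcal X=\mathcal X_1\times\dots\times\mathcal X_k$ and states $s,s_+\in\mathcal S\subseteq\mathbb N_0$;
- an initial state law $p$ on $\mathcal S$.

A *scheme* of length $n\ge1$ works as follows. The sources $\mathbf W^1,\dots,\mathbf W^n$ are i.i.d. with law $\pi_{\mathbf W}$, and $S^1\sim p$ is independent of them. Terminal $i$ is given the block $\bar W_i=(W_i^1,\dots,W_i^n)$. At time $t$ it chooses $X_i^t\in\mathcal X_i$ from $\bar W_i$ and its own past channel inputs and outputs. The channel then draws $(\mathbf Y^t,S^{t+1})$ from $\kappa(\cdot\mid\mathbf X^t,S^t)$. After time $n$, terminal $i$ produces a block $\hat Z_i$ from all that it has sent and seen. The terminals may use private randomization.

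The error $P_e$ is the total variation distance between the law of $(\bar{\mathbf W},\hat{\mathbf Z})$ and $\pi^{\otimes n}$. The network is *feasible* if it has schemes with arbitrarily small $P_e$. This model includes broadcast, interference, relay and finite-state channels.

Following [1], a *label* of a state variable $S$ is a variable $L$ which, given $S=s$, is uniform on a set of $s+3$ values, these sets being disjoint. After relabelling $L$, we always take this set to be $\{s\}\times\{1,\dots,s+3\}$.

A *letter* is a tuple $\mathbf V=(\mathbf W,\mathbf Z,\mathbf X,\mathbf Y,S,L,S_+,L_+)$ such that

- $(\mathbf W,\mathbf Z)\sim\pi$;
- $(\mathbf X,S)\in\mathcal X\times\mathcal S$, and the conditional law of $(\mathbf Y,S_+)$ given $(\mathbf X,S)$ is $\kappa$;
- $L$ and $L_+$ are labels of $S$ and $S_+$.

Nothing else is assumed about its joint law.

**Theorem.** *For each $k$ there is a formula $Q_k$ with the following property. Take any $k$-terminal network, any letter $\mathbf V^\circ$ in which $(\mathbf X^\circ,S^\circ)$ has support $\mathcal X\times\mathcal S$, and any $R^\circ\sim p$ with label $N^\circ$. Then the network is feasible if and only if $Q_k(\mathbf V^\circ,R^\circ,N^\circ)$ holds.*

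The main theorem of [1, §VII] is the case $(R^\circ,N^\circ)=(S^\circ,L^\circ)$, in which one variable serves both to present the channel and to give the initial law.

That formulation tacitly requires $p$ to be positive on every state that can be reached, since otherwise its free variables do not determine the channel. For example, suppose the state starts at $0$ and moves to an absorbing state $1$. The free variables then do not show whether the channel in state $1$ is perfect or useless. The separate pair $(R^\circ,N^\circ)$ covers such initial laws too.

### Previous work and what is new

To my knowledge, Li's proof [1, §§II–VII] is the only previous one. It first defines uniform variables and their arithmetic. It then defines comparison of real parameters, the property of being a label, and sums and products of probabilities. Finally it encodes random sequences by Gödel's $\beta$-function. This takes several dozen auxiliary predicates and gives a formula in $\Pi_{17}^H\subseteq\Delta_{18}^H$, the best bound I know of. Li asked how far the level can be lowered, in particular for the broadcast channel. The natural $\Sigma_1^H$ candidate there, Marton's region, has since been shown to be suboptimal [2].

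The proof below uses none of this machinery. Its formula never refers to a blocklength or to an entry of a sequence. It says that the configurations before and after one step, taken at a random time $T$, have the same law up to a permutation of the values of $T$. Such a permutation preserves probabilities, so its cycles are finite, and one trip around a cycle is a coding scheme. The formula has the form "for all, there exists", which gives the new bound $\Pi_2^H$ (Section 5).

Several ingredients are borrowed.

- The formulas in Lemma 1(a)–(c) are from [1]. So is the idea of expressing small error by a coupling and a universally quantified event.
- The use of binary digits in Lemma 1(d) goes back to Knuth and Yao [3].
- Expressing equality of laws through independence is familiar from probabilistic team semantics [4].
- The random clock is related to the usual time-sharing variable and to the catalyst construction of Duan, Feng, Li and Ying [5].

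No result of these papers is assumed. We use only two standard facts.

**Coupling.** The total variation distance between two laws is the minimum probability of disagreement over all their couplings.

**Extension.** If $\mathbf U$ has the same law as $\mathbf U^*$, then for every $\mathbf V^*$ there is a $\mathbf V$ with $(\mathbf U,\mathbf V)\sim(\mathbf U^*,\mathbf V^*)$. To see this, split each event $\{\mathbf U=\mathbf u\}$ in the required proportions. The same works conditionally on any event of positive probability.

## 2. What independence can express

An *atom* of $X$ is an event $\{X=x\}$ of positive probability. Juxtaposition denotes the joint variable. Write $X\le Y$ if $X$ is a function of $Y$, and $X\equiv Y$ if $X\le Y\le X$. Between tuples, $\equiv$ is meant coordinatewise. Write $\mathbf U\cong\mathbf U'$ if the two tuples have the same law after each coordinate is relabelled separately.

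**Lemma 1.** *The following relations are definable by formulas:*

*(a) $X\le Y$;*

*(b) $Z\equiv XY$;*

*(c) $\operatorname{bit}(B)$, meaning that $B$ has at most two atoms;*

*(d) conditional independence, $X\perp Y\mid Z$;*

*(e) $\operatorname{At}(X\mid Z)$, meaning that $X$ is constant on some atom of $Z$.*

*Proof.* (a) Use $\forall U\,(U\perp Y\to U\perp X)$. This clearly holds if $X\le Y$. Otherwise there are $x,y$ with $0<q<1$, where $q=P(X=x\mid Y=y)$. Let $U=1_{\{X=x\}}$ on $\{Y=y\}$, and let $U$ be a fresh Bernoulli$(q)$ variable elsewhere. Then $U\perp Y$, but $P(U=1\mid X=x)>q=P(U=1)$.

(b) The joint variable $XY$ is the least upper bound of $X$ and $Y$ under $\le$. We may therefore use joint variables in formulas.

(c) Use $\forall U\,\big(U\le B\to (U\perp U\ \vee\ B\le U)\big)$. Here $U\perp U$ says that $U$ is constant.

(d) Use
$$\forall B\,\big(\operatorname{bit}(B)\wedge B\le Y\ \to\ \exists U\,(U\perp XZ\ \wedge\ B\le ZU)\big).$$
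This formula gives $X\perp 1_{\{Y=y\}}\mid Z$ for every $y$, and hence $X\perp Y\mid Z$.

Conversely, suppose that $X\perp Y\mid Z$ and that $B\le Y$ takes values in $\{0,1\}$. Expand
$$P(B=1\mid Z=z)=\sum_{u\ge1}b(z,u)2^{-u},\qquad b(z,u)\in\{0,1\}.$$
Take $U^*\perp XZ$ with $P(U^*=u)=2^{-u}$. Then $(X,Z,b(Z,U^*))\sim(X,Z,B)$, so extension supplies $U$.

(e) Use
$$\exists J\,\big(J\not\le Z\ \wedge\ \forall U\ (X\perp J\mid ZU)\big).$$
If $X$ is constant on an atom of $Z$, take $J$ nonconstant on that atom and constant elsewhere. On every atom of $ZU$, one of $X,J$ is then constant.

Conversely, suppose the formula holds, and pick an atom of $Z$ on which $J$ is nonconstant. Taking $U$ constant shows that $X$ and $J$ are independent on this atom. If $X$ were also nonconstant there, two pairs $(x,j)$ and $(x',j')$ with $x\ne x'$ and $j\ne j'$ would both occur there. Taking $U$ to be the indicator of these two pairs would violate $X\perp J\mid ZU$. ∎

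A *system* $\Phi$ is a finite conjunction of conditional independence statements among joint variables. It may include statements $X\le Y$ (that is, $X\perp X\mid Y$), $X\equiv Y$, and "$X$ is constant". We say that $\Phi$ holds *on* an event $E$ if it holds under $P(\cdot\mid E)$. Let $\Phi|T$ be the system obtained by adding $T$ to the conditioning in every statement. It says that $\Phi$ holds on every atom of $T$.

We also need to quantify over *proper* events, meaning those with $0<P(E)<1$. A *name* is a triple $(I,J,J')$ satisfying
$$\operatorname{bit}(I)\ \wedge\ \operatorname{At}(J\mid I)\ \wedge\ \operatorname{At}(J'\mid I)\ \wedge\ \neg\operatorname{At}(JJ'\mid I).$$
This says that $I$ has two atoms, that $J$ is constant on exactly one of them, and that $J'$ is constant on exactly the other. The triple names the atom $E$ on which $J$ is constant. Then $I\equiv1_E$, and $(I,J',J)$ names $E^c$.

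Every proper event has a name: take $I=1_E$, let $J$ be constant on $E$ but not on $E^c$, and choose $J'$ the other way round. From now on, a quantifier over proper events means a quantifier over names.

Call a condition *existential* if it can be written as a block of existential quantifiers followed by a Boolean combination of conditional independence statements, $\operatorname{bit}$ and $\operatorname{At}$.

**Lemma 2.** *For a proper event $E$ named by $(I,J,J')$, the following conditions are existential:*

*(a) $U$ is constant on $E$, and also the negation of this;*

*(b) a given system $\Phi$ holds on $E$;*

*(c) $E$ meets every atom of $X$.*

*The condition (d) $\mathbf U\cong\mathbf U'$ is existential as well.*

*Proof.* (a) Use $\operatorname{At}(UJ\mid I)$ or its negation.

(b) Say that some $U$ is constant on $E$ and satisfies $\Phi|IU$. Then $E$ is an atom of $IU$, so $\Phi$ holds on $E$. Conversely, take $U$ constant on $E$ and equal to the tuple of all variables of $\Phi$ off $E$. On the other atoms of $IU$ all these variables are constant, so $\Phi$ holds there trivially.

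(c) Say that some $U$ is constant on $E^c$ and satisfies $\neg\operatorname{At}(U\mid X)$. This is impossible if an atom of $X$ lies in $E^c$. Otherwise, let $U$ split each set $E\cap\{X=x\}$ in two.

(d) Say that there are a proper event $H$ and a tuple $\mathbf U^*$ with
$$1_H\perp\mathbf U\mathbf U',\qquad 1_H\perp\mathbf U^*,\qquad \mathbf U^*\equiv\mathbf U\text{ on }H,\qquad \mathbf U^*\equiv\mathbf U'\text{ on }H^c.$$
Conditioning on $H$ or $H^c$ changes the law of none of the three tuples, so $\mathbf U\cong\mathbf U^*\cong\mathbf U'$. Conversely, relabel so that $\mathbf U\sim\mathbf U'$. Take $H$ of probability $1/2$ independent of $\mathbf U\mathbf U'$, and let $\mathbf U^*$ be $\mathbf U$ on $H$ and $\mathbf U'$ off $H$. ∎

## 3. A scheme, one step at a time

A *configuration* is a tuple $\mathbf C=(\mathbf K,\mathbf M,\mathbf A,\mathbf B,\mathbf O,R,N,D)$ of $5k+3$ variables. Their intended meanings are as follows.

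| Variable | Meaning |
|---|---|
| $K_i$ | the whole source block of terminal $i$ |
| $M_i$ | everything terminal $i$ currently knows |
| $A_i,\ B_i$ | its source and target symbols up to the current time |
| $O_i$ | its final output |
| $R,\ N$ | the current state and its label |
| $D$ | a correction that repairs errors at the end |

For configurations $\mathbf C,\mathbf C'$ and a tuple $\mathbf V$ with the same coordinates as a letter, define three systems. A condition containing $i$ is imposed for each $i=1,\dots,k$, and $\mathbf X_{<i}$ means $X_1\cdots X_{i-1}$.

$$
\begin{aligned}
\operatorname{Start}(\mathbf C):\quad
& \mathbf A\mathbf BD\text{ is constant},\qquad M_i\equiv K_i,\qquad R\perp\mathbf K.\\[6pt]
\operatorname{Step}(\mathbf C,\mathbf V,\mathbf C'):\quad
& \mathbf W\mathbf Z\perp\mathbf A\mathbf B,\qquad
X_i\perp\mathbf MS\mathbf X_{<i}\mid M_i,\qquad
\mathbf YS_+\perp\mathbf M\mid\mathbf XS,\\
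& K_i'\equiv K_i,\quad M_i'\equiv M_iX_iY_i,\quad A_i'\equiv A_iW_i,\quad B_i'\equiv B_iZ_i,\\
& (R,N)\equiv(S,L),\qquad (R',N')\equiv(S_+,L_+).\\[6pt]
\operatorname{Stop}(\mathbf C):\quad
& K_i\equiv A_i,\qquad O_i\perp\mathbf M\mathbf O_{<i}\mid M_i,\qquad B_i\le O_iD.
\end{aligned}
$$

Let $0<\varepsilon<1$. An *$\varepsilon$-run* consists of configurations $\mathbf C^0,\dots,\mathbf C^n$ and letters $\mathbf V^1,\dots,\mathbf V^n$, with $n\ge1$, such that

- $\operatorname{Start}(\mathbf C^0)$ holds and $(R^0,N^0)\cong(R^\circ,N^\circ)$;
- $\operatorname{Step}(\mathbf C^{t-1},\mathbf V^t,\mathbf C^t)$ holds for $t=1,\dots,n$;
- $\operatorname{Stop}(\mathbf C^n)$ holds;
- $D^n$ is nonconstant, but is constant on some event $G$ of probability $1-\varepsilon$.

**Lemma 3.** *An $\varepsilon$-run exists if and only if some scheme has $P_e\le\varepsilon$.*

*Proof. From a scheme to a run.* The actual and ideal laws have the same $\bar{\mathbf W}$-marginal. Couple them optimally given each value of $\bar{\mathbf W}$. By extension, this adjoins a block $\bar{\mathbf Z}$ with $(\bar{\mathbf W},\bar{\mathbf Z})\sim\pi^{\otimes n}$, such that $\bar{\mathbf Z}=\hat{\mathbf Z}$ on an event $G$ of probability $1-\varepsilon$. Adjoin also a label $L^t$ of each $S^t$.

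Let $\mathbf V^t$ consist of the variables at time $t$, with $(S_+^t,L_+^t)=(S^{t+1},L^{t+1})$. Give $\mathbf C^t$ the meaning in the table after $t$ channel uses, so that $(R^t,N^t)=(S^{t+1},L^{t+1})$ and $O_i^t=\hat Z_i$. Let $D^t$ be constant for $t<n$. Let $D^n$ be a new symbol $*$ on $G$ and $\bar{\mathbf Z}$ off $G$. Then $\bar Z_i\le\hat Z_iD^n$, and the other conditions follow directly from the definition of a scheme.

*From a run to a scheme.* By induction,
$$A_i^t\equiv W_i^1\cdots W_i^t,\qquad B_i^t\equiv Z_i^1\cdots Z_i^t.$$
The first condition of Step therefore makes the pairs $(\mathbf W^t,\mathbf Z^t)$ i.i.d. with law $\pi$. Also
$$M_i^0\equiv K_i^0\equiv K_i^n\equiv A_i^n\equiv\bar W_i.$$
So we may relabel $M_i^t$ as the history $(\bar W_i,X_i^1,Y_i^1,\dots,X_i^t,Y_i^t)$.

Next, the labels force the states to match. Let $\nu(R,N)$ be the number of values that $N$ takes on the realized atom of $R$, minus $3$. This random variable is unchanged by relabelling $R$ or $N$, and $\nu(S,L)=S$ when $L$ is a label of $S$. Hence
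$$S^1=\nu(R^0,N^0)\sim p,\qquad S_+^t=\nu(R^t,N^t)=S^{t+1}\quad(1\le t<n).$$
Start gives $S^1\perp\bar{\mathbf W}$.

By the second and third conditions of Step, the conditional law of $(\mathbf X^t,\mathbf Y^t,S_+^t)$ given $(\mathbf M^{t-1},S^t)=(\mathbf m,s)$ is
$$\kappa(\mathbf y,s_+\mid\mathbf x,s)\prod_i P(X_i^t=x_i\mid M_i^{t-1}=m_i).$$
Use the factors of this product as encoders, defined arbitrarily on null histories. By induction on $t$, the histories and the current state then have the same joint law in the network as in the run.

Finally, Stop gives $\bar Z_i=g_i(O_i^n)$ on $G$ for some functions $g_i$. Let terminal $i$ sample from the law of $O_i^n$ given $M_i^n$, and output $g_i$ of the result. By the independence condition in Stop, the sources and outputs have the joint law of $\big(\bar{\mathbf W},(g_i(O_i^n))_i\big)$. This tuple equals $(\bar{\mathbf W},\bar{\mathbf Z})$ on $G$, so $P_e\le\varepsilon$. ∎

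## 4. The formula

We now place the steps of a run on different atoms of a clock variable $T$. One additional atom $E$ resets the last configuration to the first. It also carries the given letter $\mathbf V^\circ$, against which all the other letters are compared.

> **The formula $Q_k$.** For every proper event $F$, there exist a proper event $E$ and variables $T,\mathbf V,\mathbf C,\mathbf C'$ such that:
>
> 1. $E$ is an atom of $T$, and $T\perp\mathbf V^\circ R^\circ N^\circ1_F$.
> 2. $\mathbf V\equiv\mathbf V^\circ$ on $E$, the event $E$ meets every atom of $\mathbf XS$, and
> $$\mathbf W\mathbf Z\perp T,\qquad \mathbf YS_+\perp T\mid\mathbf XS,\qquad L\perp T\mid S,\qquad L_+\perp T\mid S_+.$$
> 3. $\operatorname{Step}(\mathbf C,\mathbf V,\mathbf C')|T$ holds on $E^c$.
> 4. $\operatorname{Stop}(\mathbf C)$, $\operatorname{Start}(\mathbf C')$ and $(R',N')\equiv(R^\circ,N^\circ)$ hold on $E$.
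> 5. $D$ is constant on $F$, but not on $E$.
> 6. $(T,\mathbf C')\cong(T,\mathbf C)$.

The statement "$E$ is an atom of $T$" means that $1_E\le T$ and that $T$ is constant on $E$. By Lemma 2, conditions 1–6 are existential. By Lemma 1, $Q_k$ is therefore a formula in $\perp$ alone, and it depends only on $k$.

**Lemma 4.** *Let $F$ be a proper event with $P(F)=1-\varepsilon$. Conditions 1–6 can be satisfied if and only if an $\varepsilon$-run exists.*

*Proof.* Write $P_t=P(\cdot\mid T=t)$.

*From a run to conditions 1–6.* Let $*$ be the value of $D^n$ on $G$. The only constraint on $D^0,\dots,D^{n-1}$ is that $D^0$ is constant, so we may set them all equal to $*$.

Take $T$ uniform on $\{0,\dots,n\}$ and independent of $\mathbf V^\circ R^\circ N^\circ1_F$. Put $E=\{T=0\}$. For $t\ge1$, define $(\mathbf C,\mathbf V,\mathbf C')$ on $\{T=t\}$ so that its law under $P_t$ is that of $(\mathbf C^{t-1},\mathbf V^t,\mathbf C^t)$. On $E$, put $\mathbf V=\mathbf V^\circ$, and use extension under $P_0$ to choose

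- $\mathbf C'\sim\mathbf C^0$ with $(R',N')\equiv(R^\circ,N^\circ)$;
- $\mathbf C$ with $(1_F,\mathbf C)\sim(1_G,\mathbf C^n)$.

Conditions 1, 3, 4 and 5 hold by construction. Condition 2 holds because $\mathbf V$ is a letter under every $P_t$, and $(\mathbf X,S)$ has full support under $P_0$. Condition 6 holds because
$$\big((T+1)\bmod(n+1),\ \mathbf C'\big)\sim(T,\mathbf C).$$

*From conditions 1–6 to a run.* Let $E=\{T=0\}$. We first show that, after relabelling, $\mathbf V$ is a letter under every $P_t$.

By condition 2, conditioning on $T$ changes none of the four laws
$$P_{\mathbf W\mathbf Z},\qquad P_{\mathbf YS_+\mid\mathbf XS},\qquad P_{L\mid S},\qquad P_{L_+\mid S_+}.$$
Every value of $(\mathbf X,S)$ occurs on $E$. It follows that every value of $(\mathbf W,\mathbf Z)$, $(\mathbf Y,S_+)$, $L$ and $L_+$ occurs on $E$ too. We can therefore relabel each coordinate of $\mathbf V$ so that $\mathbf V=\mathbf V^\circ$ on $E$, and compute the four laws on $E$. Since $T\perp\mathbf V^\circ$, they are the corresponding laws of $\mathbf V^\circ$. Thus $\mathbf V$ is a letter under every $P_t$.

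Now use condition 6. After relabelling the coordinates of $\mathbf C'$, there is a permutation $\sigma$ of the support of $T$ with $(\sigma(T),\mathbf C')\sim(T,\mathbf C)$. Hence $P(T=\sigma(t))=P(T=t)$, and
$$\text{the law of $\mathbf C'$ under $P_t$ equals the law of $\mathbf C$ under $P_{\sigma(t)}$.}\tag{$\dagger$}$$
All points in the orbit of $0$ have the same positive probability, so this orbit is a finite cycle. Rename its points $0\to1\to\dots\to n\to0$. Under $P_0$ the variable $D'$ is constant and $D$ is not, by conditions 4 and 5. So $(\dagger)$ forces $n\ge1$.

Choose $\mathbf C^0$ with the law of $\mathbf C'$ under $P_0$. For $t=1,\dots,n$ in turn, $(\dagger)$ and extension give $(\mathbf V^t,\mathbf C^t)$ such that $(\mathbf C^{t-1},\mathbf V^t,\mathbf C^t)$ has the law of $(\mathbf C,\mathbf V,\mathbf C')$ under $P_t$. By $(\dagger)$ once more, $\mathbf C^n$ has the law of $\mathbf C$ under $P_0$.

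Condition 3 gives each Step. Conditions 1 and 4 give Start, Stop and $(R^0,N^0)\cong(R^\circ,N^\circ)$. Finally, $P_0(F)=1-\varepsilon$ by condition 1. So condition 5 shows that $D^n$ is nonconstant and has an atom of probability at least $1-\varepsilon$. Choosing $G$ inside this atom completes the $\varepsilon$-run. ∎

**Proof of the Theorem.** By Lemma 4, $Q_k$ holds if and only if an $\varepsilon$-run exists for every $\varepsilon\in(0,1)$. By Lemma 3, this is equivalent to feasibility. ∎

## 5. The quantifier count

This section is not needed for the Theorem. Li's *linear entropy hierarchy* [1, §VIII] has two kinds of atomic formulas:

- rational linear inequalities among joint entropies;
- the relation $Y|X\stackrel r\sim W|Z$. It says that, after relabelling, every value $x$ of $X$ is a value of $Z$, and $P_{Y|X=x}=P_{W|Z=x}$.

The class $\Pi_m^H$ consists of the formulas with $m$ alternating blocks of quantifiers, starting with $\forall$, followed by a Boolean combination of these atoms.

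**Corollary.** *The formula $Q_k$ can be written in $\Pi_2^H$ form. Using only entropy inequalities as atoms, it can be written in $\Pi_4^H$ form.*

*Proof.* Write conditional independence as $I(X;Y\mid Z)\le0$. The formula $Q_k$ has the shape
$$\forall I_F,J,J'\ \big(\,(I_F,J,J')\text{ is a name}\ \to\ \text{an existential condition}\,\big).$$
Add a universally quantified variable $c$, with the hypothesis $H(c)\le0$. Then $\operatorname{At}(X\mid Z)$ is the atom $c|c\stackrel r\sim X|Z$. Since $I_F$ has exactly two values, each $\operatorname{bit}(B)$ in the conclusion is the atom $c|B\stackrel r\sim c|I_F$.

It remains to treat $\operatorname{bit}(I_F)$ in the hypothesis. This is universal by Lemma 1(c), so its quantifier becomes existential when moved out of the implication. The result is a $\Pi_2^H$ formula.

For the second claim, use the definitions in Lemma 1(c) and (e) instead. Over entropy atoms they have the forms $\forall$ and $\exists\forall$. A Boolean combination of them can be put in the form $\exists\forall\exists$, so $Q_k$ has the form $\forall\exists\forall\exists$. ∎

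For networks with finite alphabets, all the witnesses constructed in Lemmas 2–4 can be taken finite-valued. The corollary therefore remains valid when quantifiers range only over variables of finite entropy. For arbitrary countable alphabets, $I(X;Y\mid Z)$ is read as conditional mutual information, which is defined even when the individual entropies are infinite.

The capacity characterizations that [1] derives from the theorem thus have the same "for all, there exists" form as the outer bounds that [1] cites as accepted single-letter expressions. As in [1], the auxiliary variables have no cardinality bounds. We do not determine whether $\Pi_2^H$ is the lowest possible level.
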